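\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{An improved bound for Ramsey Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05D10; Secondary 05C25, 05D40, 11B30}

\begin{abstract}
Alon conjectured that every group of order $N$ has a Cayley graph whose clique and independence numbers are $O(\log N)$. We prove that every abelian group of order $N$ with $2$-rank and $3$-rank at most $r$ has a Cayley graph in which both numbers are $O(\log N+r\log\log N)$. This settles the conjecture for all abelian groups with $r=O(\log N/\log\log N)$; earlier results required $r=O(\log\log N)$. The conjecture remains open for larger $r$, where a proof would have to beat the random colouring of $\F_2^r$ or $\F_3^r$.
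\end{abstract}
\maketitle

\section{Introduction}
In 1935, Erd\H{o}s and Szekeres~\cite{ES} showed that every graph on $N$ vertices has a clique or an independent set of size at least $\frac12\log N$, and in 1947, Erd\H{o}s~\cite{E} showed that almost all graphs have none larger than $2\log N$. (Logarithms are binary throughout.) A well-known conjecture of Alon (see~\cite[Conjecture~4.1]{A}) predicts that graphs of this kind can be found among the Cayley graphs of any finite group. We shall phrase it in terms of colourings. Given a finite group $G$, colour its non-identity elements red and blue so that $x$ and $x^{-1}$ always agree, and call $A\subset G$ \emph{homogeneous} if the non-identity elements of
\[AA^{-1}=\{ab^{-1}:a,b\in A\}\]
all have one colour. The homogeneous sets are the cliques and independent sets of the Cayley graph of the red elements. Let $h(G)$ be the minimum, over all such colourings, of the size of the largest homogeneous set. Alon's conjecture is that $h(G)=O(\log N)$ for all groups $G$ of order $N$.

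Green~\cite{G} proved the conjecture for cyclic groups, and Conlon, Fox, Pham and Yepremyan~\cite{CFPY} showed that
\begin{equation}\label{old}
h(G)=O(\log N\log\log N)
\end{equation}
for all groups. They also proved the conjecture when $G$ has an abelian subgroup of order coprime to $6$ and index at most $(\log N)^{1/1000}$. Schildkraut~\cite[Theorem~1.9]{Sch} then proved it for all groups, abelian or not, that contain none of $(\Z/2\Z)^t$, $(\Z/3\Z)^t$ and $\Z/L\Z$, where $t=\lfloor\exp((\log\log\log N)^{1/3})\rfloor$ and $L$ is the least common multiple of the integers up to $\exp((\log\log N)^{1/27})$. Write $r(G)$ for the largest $r$ such that $G$ contains $(\Z/2\Z)^r$ or $(\Z/3\Z)^r$. All of these cases of the conjecture have $r(G)=O(\log\log N)$.

It is worth recalling where this restriction comes from. A uniformly random colouring gives~\eqref{old}, and in a group such as $\F_5^n$ it gives nothing better, because some of the many subgroups will be homogeneous. Balogh, Eberhard, Narayanan, Treglown and Wagner~\cite{BENTW} overcame a similar obstacle in bounding Folkman numbers. They coloured at random subject to the rule that $x$ and $2x$ get different colours. The pigeonhole principle shows that this rule forbids every set with few subset sums, and the remaining sets yield to a first moment estimate. A rule of the same kind, involving $x$, $2x$, $4x$ and $8x$, underlies~\cite{CFPY} and~\cite{Sch}, where it is used to forbid all large sets with few differences. But no such rule says anything about $(\Z/2\Z)^r$ or $(\Z/3\Z)^r$, so these subgroups have to be tiny.

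Here we ask less of the rule. We impose it only on elements of order coprime to $6$, so that sets with few differences may survive, and we show that the survivors are rare enough for the first moment to handle. This gives the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every abelian group $G$ of order $N\ge4$ satisfies
\begin{equation}\label{new}
h(G)\le C\bigl(\log N+r(G)\log\log N\bigr).
\end{equation}
\end{theorem}

Thus Alon's conjecture holds for all abelian groups with $r(G)=O(\log N/\log\log N)$, for instance for all abelian groups of order $k!$. We do not prove the full conjecture; in particular, for $\F_2^n$ and $\F_3^n$ the bound~\eqref{new} is no better than~\eqref{old}.

Several ingredients of the count have appeared before. Counting sets through their additive relations goes back to Green~\cite{G}, covering them by progressions is used by Green and Morris~\cite{GM}, and passing to a small subset with many sums or differences is used by Campos, Dahia and Marciano~\cite{CDM}. Claim~\ref{dim} below is a weighted form of the Freiman--Ruzsa theorem in finite fields (see~\cite{EZL}).

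Section~\ref{pf} contains the proof of Theorem~\ref{main}. In Section~\ref{conc}, we prove a weaker bound for non-abelian groups and explain what stands in the way of larger $r(G)$.

\section{Proof of the main result}\label{pf}
Abelian groups are written additively, and for a set $A$ we write $kA$ for the $k$-fold sumset. We use the Pl\"unnecke--Ruzsa inequality (see~\cite{TV}), which says that $|kA-lA|\le K^{k+l}|A|$ whenever $|A-A|\le K|A|$, and two further results. The first is due to Conlon, Fox, Pham and Yepremyan~\cite[Theorem~1.2]{CFPY}.

\begin{theorem}\label{cfpy}
There is an absolute constant $C_1\ge1$ such that every group of order $N$ has at most $N^{C_1(K+\log n)}(C_1K)^n$ subsets $A$ of size $n$ with $|AA^{-1}|\le Kn$.
\end{theorem}

The second is due to Sanders~\cite[Theorem~1.1]{San}.

\begin{theorem}\label{sanders}
There is an absolute constant $C_2\ge32$ with the following property. Let $A$ be a nonempty subset of a finite abelian group with $|A-A|\le K|A|$, and let $D=\lceil C_2\log^7(2K)\rceil$. Then $2A-2A$ contains a set $M=H+P$ of size at least $2^{-D}|A|$, where $H$ is a subgroup and
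\[P=\{l_1g_1+\dots+l_Dg_D: l_i\in\Z,\ |l_i|\le L_i\}\]
for some group elements $g_i$ and integers $L_i\ge0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
As $h(G)\le N$, we may assume that $N$ is large. Put $r=r(G)$. A \emph{class} is a set $\{x,-x\}$ with $x\ne0$. Doubling permutes the classes whose elements have order coprime to $6$, and it fixes none of them, since $2x=\pm x$ implies $3x=0$. In each cycle $c_1,\dots,c_l$ of this permutation, we call the pairs $\{c_1,c_2\},\{c_3,c_4\},\dots$ \emph{twins}, leaving $c_l$ unpaired if $l$ is odd. Of any three consecutive steps around a cycle, at least one joins a pair of twins. Hence, if $x\ne0$ has order coprime to $6$, then two of the classes of $x$, $2x$, $4x$ and $8x$ are twins.

We colour $G\setminus\{0\}$ by tossing independent fair coins. For each pair of twins, one coin decides which is red and which is blue. Every other class is coloured by a coin of its own. Call a set $A$ \emph{admissible} if $A-A$ contains no pair of twins.

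\begin{claim}\label{prob}
Only admissible sets can be homogeneous, and an admissible set $A$ is homogeneous with probability at most $2^{(3-|A-A|)/2}$.
\end{claim}
\begin{proof}
Twins always have different colours. If $A$ is admissible, then the classes in $A-A$ are coloured by different coins, and there are at least $(|A-A|-1)/2$ of them.
\end{proof}

Admissibility will be used only through the next claim.

\begin{claim}\label{coset}
If $A$ is admissible and $U$ is a subgroup of order coprime to $6$, then every coset of $U$ contains at most $|U|^{3/4}$ elements of $A$.
\end{claim}
\begin{proof}
After translating $A$, it suffices to bound the size of $B=A\cap U$. If $|B|^4>|U|^3$, then two distinct quadruples have the same image under the map $B^4\to U^3$ given by
\[(b_0,b_1,b_2,b_3)\mapsto(b_1-2b_0,\ b_2-2b_1,\ b_3-2b_2).\]
Their difference is $(x,2x,4x,8x)$ for some nonzero $x\in U$. All four entries lie in $A-A$, so $A-A$ contains a pair of twins.
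\end{proof}

Theorem~\ref{cfpy} leads only to~\eqref{old} because of the factor $N^{C_1\log n}$. To remove this factor, we need a bound on dimension in which $\log n$ is replaced by the logarithm of the size of an image of $A$.

\begin{claim}\label{dim}
Let $A\subset G$ be nonempty with $|A-A|\le K|A|$, let $p$ be a prime, and let $\phi\colon A\to\F_p^e$ satisfy $\phi(a)-\phi(b)=\phi(c)-\phi(d)$ whenever $a-b=c-d$. If $Y=\phi(A)$ spans $\F_p^e$, then $e\le2C_1(K+\log|Y|)$.
\end{claim}
\begin{proof}
The formula $\psi(a-b)=\phi(a)-\phi(b)$ defines a map $\psi\colon A-A\to\F_p^e$. For each integer $t\ge1$, let $Y_t=\{y\in Y:|\phi^{-1}(y)|\ge t\}$. If $z=y-y'$ with $y\in Y_t$ and $y'\in Y$, then $\psi^{-1}(z)$ contains a translate of $\phi^{-1}(y)$, so $t\le|\psi^{-1}(z)|$. Therefore
\[\sum_{t\ge1}|Y_t-Y|\le\sum_z|\psi^{-1}(z)|=|A-A|\le K|A|=K\sum_{t\ge1}|Y_t|,\]
and some nonempty set $Z=Y_t$ has $|Z-Y|\le K|Z|$.

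Let $V$ be the span of $Z-Z$ and let $f=\dim V$. The affine hull of $Y$ has dimension at least $e-1$, so $Y$ meets at least $e-f$ cosets of $V$. The sets $Z-y$ are disjoint for $y$ in different cosets, and hence $e-f\le K$.

To bound $f$, note that for large $q$ there are at least $p^{qf}$ injective affine maps from the affine hull of $Z$ into $\F_p^q$. Each is determined by its restriction to $Z$, so they carry $Z$ to at least $p^{qf}/|Z|!$ different sets. Each of these sets has $|Z|$ elements and $|Z-Z|\le K|Z|$ differences. By Theorem~\ref{cfpy},
\[p^{qf}/|Z|!\le p^{qC_1(K+\log|Z|)}(C_1K)^{|Z|}.\]
Letting $q\to\infty$ gives $f\le C_1(K+\log|Y|)$, and the claim follows.
\end{proof}

We can now count admissible sets.

\begin{claim}\label{count}
There is an absolute constant $C_3\ge2$ such that, for all sufficiently large $n$ and all $K\ge1$, the number of admissible sets $A$ of size $n$ with $|A-A|\le Kn$ is at most
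\[N^{C_3K}\cdot n^{4r}\cdot2^{C_3n\log^7(2K)}.\]
\end{claim}
\begin{proof}
For $K\ge\log n$ this follows from Theorem~\ref{cfpy}, so let $K<\log n$. Given such a set $A$, take $D$ and $M=H+P$ from Theorem~\ref{sanders}. Note that $M=-M$, that $0\in M$ and that $K^{32}\le2^D$. Choose $X=\{x_1,\dots,x_s\}\subset A$ maximal such that the sets $x_i+M$ are pairwise disjoint. Then $A\subset X+2M$. The Pl\"unnecke--Ruzsa inequality gives $s|M|\le|3A-2A|\le2^Dn$ and $|8M|\le|16A-16A|\le2^Dn$. Thus
\begin{equation}\label{sizes}
s\le2^{2D},\qquad|8M|\le2^Dn\qquad\text{and}\qquad|X+2M|\le2^{3D}n.
\end{equation}
We shall count the possibilities for $M$, then for $X$, and then for $A$.

\smallskip
\emph{Choosing $M$.} Write $H=H_2\oplus H_3\oplus U$, where $H_p$ is the Sylow $p$-subgroup of $H$ and $|U|$ is coprime to $6$. The set $X+2M$ is a union of cosets of $U$, so by~\eqref{sizes} one of these cosets contains at least $2^{-3D}|U|$ elements of $A$. Claim~\ref{coset} now gives $|U|\le2^{12D}$. Hence $U$ is generated by $12D$ elements, and there are at most $N^{12D}$ choices for it.

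Let $p\in\{2,3\}$. Since $|H|\le K^4n\le n^2$, we can reach $H_p$ from the trivial subgroup in $\lfloor\log_pn^2\rfloor$ steps, each of which either keeps the current subgroup $J$ or extends it with index $p$. The Sylow $p$-subgroup of $G$ is generated by $r$ elements, and so the same is true of $G/J$. Thus $G/J$ has at most $p^r-1$ subgroups of order $p$, and each step can be made in at most $p^r$ ways. This leaves at most $n^{2r}$ choices for $H_p$. Finally, we may assume that each $L_i<N$, so there are at most $N^{2D}$ choices for $P$. In total, there are at most $N^{14D}n^{4r}$ choices for $M$.

\smallskip
\emph{Choosing $X$.} Fix $M$. The \emph{type} of $(x_1,\dots,x_s)$ consists of $s$, the set $R$ of quadruples $(i,j,k,l)$ for which $x_i-x_j-x_k+x_l\in8M$, and the value of this expression for each quadruple in $R$. By~\eqref{sizes}, the number of types that occur is at most
\[2^{2D}(2^Dn+1)^{2^{8D}}\le2^n,\]
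because $D=O((\log\log n)^7)$ and so $2^{8D}=n^{o(1)}$.

Fix a type that occurs. For a finite abelian group $\Gamma$, define the group
\[W(\Gamma)=\{y\in\Gamma^s:y_i-y_j=y_k-y_l\text{ for all }(i,j,k,l)\in R\}.\]
Two tuples of our type differ by an element of $W(G)$, so it suffices to bound $|W(G)|$. We first show that, for every prime $p$,
\begin{equation}\label{Wp}
\dim W(\F_p)\le2C_1(K+2D).
\end{equation}
Take a set $A$ and a tuple $(x_1,\dots,x_s)$ that give rise to the type. Write a basis of $W(\F_p)$ as the rows of an $e\times s$ matrix. Its columns $v_1,\dots,v_s$ span $\F_p^e$ and satisfy $v_i-v_j=v_k-v_l$ for all $(i,j,k,l)\in R$. For each $a\in A$, choose an index $i$ with $a\in x_i+2M$, giving $x_i$ itself the index $i$, and set $\phi(a)=v_i$. If $a-b=c-d$ and these four elements have indices $i,j,k,l$, then $x_i-x_j-x_k+x_l\in8M$, and so $\phi(a)-\phi(b)=\phi(c)-\phi(d)$. Since $\phi(A)=\{v_1,\dots,v_s\}$ and $\log s\le2D$, Claim~\ref{dim} gives~\eqref{Wp}.

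If $\Gamma'$ is a subgroup of $\Gamma$, then reduction modulo $\Gamma'$ is a homomorphism from $W(\Gamma)$ to $W(\Gamma/\Gamma')$ with kernel $W(\Gamma')$. Hence $|W(\Gamma)|\le|W(\Gamma')||W(\Gamma/\Gamma')|$. Applying this along a composition series of $G$ and using~\eqref{Wp}, we obtain $|W(G)|\le N^{2C_1(K+2D)}$.

\smallskip
\emph{Choosing $A$.} Given $M$ and $X$, the set $A$ is an $n$-element subset of $X+2M$, which by~\eqref{sizes} can be chosen in at most $\binom{2^{3D}n}{n}\le2^{(3D+2)n}$ ways. Altogether, the number of sets $A$ is at most
\[N^{14D+2C_1(K+2D)}\cdot n^{4r}\cdot2^{(3D+3)n}.\]
As $D=O(\log^7(2K))$, and in particular $D=O(K)$, this proves the claim.
\end{proof}

Claim~\ref{count} is too weak when $K$ is a small constant, but we can avoid that case by passing to a subset.

\begin{claim}\label{subset}
Every set $A\subset G$ of size $m\ge1$ has a subset $B$ with $|B|\le\sqrt{2m}+2$ and $|B-B|\ge m/2$.
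\end{claim}
\begin{proof}
Start with a singleton $B\subset A$. While $|B-B|<m/2$, each $b\in B$ satisfies $a-b\notin B-B$ for more than half of the elements $a\in A$. So some $a\in A$ satisfies this for more than half of the elements $b\in B$, and we add it to $B$. When $|B|=j$, we have $|B-B|>j(j-1)/4$, so the process stops with $|B|\le\sqrt{2m}+2$.
\end{proof}

To finish, fix an integer $K_0\ge4$ such that $C_3\log^7(2K)\le K/12$ for all $K\ge K_0$, and let
\[n=\lceil24C_3(\log N+r\log\log N)\rceil.\]
Since $r\le\log N$ and $N$ is large, we have $\log n\le2\log\log N$. For $K\ge K_0$, it follows that $N^{C_3K}\le2^{Kn/24}$ and $n^{4r}\le2^{n/6}\le2^{Kn/24}$, so the bound in Claim~\ref{count} is at most $2^{Kn/6}$. By Claim~\ref{prob}, a set $A$ with $|A-A|>(K-1)n$ is homogeneous with probability at most $2^{-Kn/3}$. Grouping the sets according to $K=\lceil|A-A|/n\rceil$, we find that the expected number of homogeneous sets $A$ of size $n$ with $|A-A|\ge K_0n$ is at most
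\[\sum_{K\ge K_0}2^{Kn/6}\cdot2^{-Kn/3}<1.\]
Fix a colouring with no such set. If it had a homogeneous set of size $2K_0n$, then by Claim~\ref{subset} that set would have a subset with at most $n$ elements and at least $K_0n$ differences. Enlarging this subset to size $n$ within the homogeneous set gives a contradiction. Thus $h(G)<2K_0n$, which proves~\eqref{new}.
\end{proof}

\section{Conclusion}\label{conc}
The colouring above makes sense in any finite group, with $x^{-1}$ and $x^2$ in place of $-x$ and $2x$. The proofs of Claims~\ref{prob} and~\ref{subset} are unchanged, as is that of Claim~\ref{coset} for right cosets of an abelian subgroup $U$. Replacing Theorem~\ref{sanders} by a qualitative structure theorem, we can still improve on~\eqref{old} for many groups, including $S_k$ and $\mathrm{GL}_k(\F_5)$.

\begin{proposition}\label{general}
For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for all large $N$. If the largest divisor of $N$ of the form $2^a3^b$ is at most $N^\delta$, then every group $G$ of order $N$ satisfies $h(G)\le\varepsilon\log N\log\log N$.
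\end{proposition}
\begin{proof}
Let $m=\lfloor\varepsilon\log N\log\log N\rfloor$; implied constants may depend on $\varepsilon$ but not on $\delta$. For large $N$ we have $N^{C_1\log m}\le2^{3C_1m/\varepsilon}$. So if $K_0=K_0(\varepsilon)$ is large enough, then the bound in Theorem~\ref{cfpy} for sets of size $m$ is at most $2^{Km/6}$ for all $K\ge K_0$. As before, with probability $1-o(1)$ no homogeneous set $A$ of size $m$ has $|AA^{-1}|>K_0m$.

Now let $A$ be admissible, with $|A|=m$ and $|AA^{-1}|\le K_0m$. By a theorem of Tao~\cite[Theorem~4.6]{T}, $A$ is covered by $O(1)$ left translates of an $O(1)$-approximate group $Q$ of size $O(m)$; in particular, $|Q^5|=O(m)$. By the theorem of Breuillard, Green and Tao~\cite[Theorem~2.10]{BGT}, $Q^4$ contains a coset nilprogression $M$ of rank $O(1)$ and size $\Omega(|Q|)$. Thus $M=HP$, where $H$ is a subgroup and $P$ consists of the words in $O(1)$ elements $u_i$ of the normaliser of $H$ that use $u_i^{\pm1}$ at most $L_i$ times. We may assume that $L_i\le N$. Since $|M|=\Theta(m)$ and $|AM^{-1}|=O(m)$, some left translate of $M$ contains $\Omega(m)$ elements of $A$. After conjugating $M$, we may write this translate as $Mg$.

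The set $Mg$ is a union of right cosets of $H$, so Claim~\ref{coset} shows that every abelian subgroup of $H$ of order coprime to $6$ has order $O(1)$. A maximal abelian normal subgroup $U$ of a finite $p$-group is its own centraliser, so that $p$-group has order at most $|U||\mathrm{Aut}(U)|$. It follows that the part of $|H|$ coprime to $6$ is $O(1)$. Hence $H$ is generated by a $2$-subgroup, a $3$-subgroup and $O(1)$ further elements. Each of these two subgroups is generated by at most $2\log m$ elements of some Sylow subgroup of $G$, which has order at most $N^\delta$. The number of possibilities for $Mg$ is therefore at most
\[N^{O(1)+4\delta\log m}\le2^{(8\delta/\varepsilon+o(1))m}.\]
By Claim~\ref{subset}, $A\cap Mg$ contains a set $B$ of size $O(\sqrt m)$ with $|BB^{-1}|\ge cm$, where $c=c(\varepsilon)>0$. Each $Mg$ has $2^{o(m)}$ subsets of this size, and each such $B$ is homogeneous with probability at most $2^{(3-cm)/2}$. If $\delta=c\varepsilon/20$, then with probability $1-o(1)$ none of these sets $B$ is homogeneous, and so no set of size $m$ is.
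\end{proof}

Finally, the range of $r=r(G)$ covered by Theorem~\ref{main} is as large as it can be without progress on vector spaces. A colouring of $G$ restricts to a colouring of its subgroup $\F_p^r$, where $p\in\{2,3\}$. Proving Alon's conjecture for any family of groups in which $r\log\log N/\log N\to\infty$ would therefore give two-colourings of the nonzero vectors of $\F_2^r$ or $\F_3^r$, with $x$ and $-x$ coloured alike, in which every subspace whose nonzero vectors have one colour has size $o(r\log r)$. A uniformly random colouring has such subspaces of size $\Omega(r\log r)$ (see~\cite{G,CFPY}), and we know of no construction that does better.

\end{document}
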